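# A Short Proof of Correlation Decay for Independent Sets with Random Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the maximum weight independent set problem on an arbitrary graph of degree at most three with independent exponential node weights. Gamarnik, Goldberg and Weber showed that it admits an efficient polynomial time approximation scheme. We give a self-contained proof of about one page. The proof bounds the probability of a wrong decision directly, using the fact that the difference of two standard exponential variables has, on the positive half-line, half the density of either one. The resulting algorithm is deterministic and has a better running time than the original one. As a complement, we show that correlations decay exponentially even when the instance is not perturbed, so that the exact optimum can be found in polynomial time with high probability.

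## 1 Introduction and literature review

We consider a graph whose nodes carry random weights. After observing the weights, we must choose a set of pairwise non-adjacent nodes with the largest possible total weight. When all weights are equal, this problem has no polynomial time approximation scheme even for degree three, unless P=NP [BK99]. Gamarnik, Goldberg and Weber discovered that for degree three such a scheme does exist when the weights are independent and exponential. This is Theorem 3 of [GGW14] and the title result of its conference version [GGW10]. Our goal is to give it a simpler proof.

The algorithm of [GGW14] truncates a *cavity recursion*. Recursions of this kind were used on random trees by Aldous and Steele [AS04], and on sparse random graphs with exponential weights by Gamarnik, Nowicki and Swirszcz [GNS06]. Their algorithmic use goes back to Bandyopadhyay and Gamarnik [BG08] and to Weitz [Wei06], who showed how to handle short cycles. We take the recursion, its truncation and its monotonicity from these works, and rederive them in a few lines.

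The analysis in [GGW14], the simplest we know of, runs the recursion from two boundary conditions and compares exponential moments of the two outputs, by cases according to degree and parity. The resulting estimate is only non-expanding. Nodes are therefore deleted at random, and the estimate is averaged over the random subgraph. The moments are then converted into error probabilities, and these into a loss of weight by truncating the weights.

We make two changes.

1. **The recursion is written for the error probability itself.** An error at a node $v$ is charged to an error at a neighbor $u$ whose weight $W_u$ has been replaced by $W_u-W_v$. This replacement halves the probability. The moments, the case analysis and the conversion step all disappear.
2. **Every node pays a fixed toll $\delta$.** This multiplies each step of the recursion by $e^{-\delta}$ and costs at most $\delta$ per node with certainty. There is no random subgraph to average over.

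The factor $1/2$ is the same one that underlies the moment estimate of [GGW14]. The idea of perturbing the instance is also theirs, and the toll is a deterministic counterpart of their deletion step.

We also show, by a separate reweighting argument, that no perturbation is needed. The closest result we know of is due to Lam and Sen [LS25]. For maximum weight *matchings* with exponential weights on unperturbed graphs of degree at most three, they prove decay at rate $O(\log r/r)$ at distance $r$. On trees, they too use memorylessness to obtain a recursion for probabilities.

Section 2 fixes notations and Section 3 states the results. Sections 4 and 5 contain the entire proof of the main theorem. Sections 6 and 7 are complements, on the unperturbed problem and on the other distributions studied in [GGW14]. Section 8 concludes.

## 2 Model description and notations

Let $G=(V,E)$ be a simple graph with $n$ nodes and degree at most $\Delta$. The nodes have i.i.d. continuous weights $W_v>0$, and $W(A)=\sum_{v\in A}W_v$. Let $I^*$ be the independent set of largest weight, which is almost surely unique. Arithmetic operations and comparisons on weights have unit cost. Throughout, $0<\epsilon<1/2$.

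The letter $H$ denotes an induced subgraph of $G$. Given a node $v$ of $H$, we list its neighbors in $H$ as $v_1,\dots,v_d$, in an order that does not depend on the weights, and set
$$H_l=H\setminus\{v,v_1,\dots,v_{l-1}\},\qquad 1\le l\le d+1.$$
We write $x^+=\max(x,0)$. The symbol $[s,t]$ denotes the closed interval with endpoints $s$ and $t$, **in either order**.

## 3 Main results

### 3.1 Exponential weights

**Theorem 1.** *Suppose $\Delta\le3$ and the weights are exponential with parameter $1$. There is a deterministic algorithm that runs in time $n\,2^{O(\epsilon^{-1}\log(1/\epsilon))}$ and outputs an independent set $\mathcal I$ satisfying*
$$\mathbb P\big(W(\mathcal I)\le(1-\epsilon)W(I^*)\big)<\epsilon. \tag{1}$$

This contains Theorem 3 of [GGW14], where the guarantee is obtained by a randomized algorithm in time $n\,2^{O(\epsilon^{-2}\log(1/\epsilon))}$. One further lemma gives a stronger statement, which appears to be new.

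**Theorem 2.** *Under the same assumptions, (1) can be achieved deterministically in time $n\,\epsilon^{-O(1)}$. Moreover, $I^*$ itself can be found with probability at least $1-\epsilon$ in time $(n/\epsilon)^{O(1)}$.*

### 3.2 Other distributions

Three further models are treated in Theorems 4, 1 and 2 of [GGW14], respectively. The first is again an independent set problem.

* **Mixture.** $\mathbb P(W_v>t)=\Delta^{-1}\sum_{j=1}^{\Delta}\exp(-\rho^jt)$, with $\rho>25$.

In the other two, one maximizes $\sum_v\Phi_v(x_v)+\sum_{uv\in E}\Phi_{uv}(x_u,x_v)$ over $x\in\{0,1\}^V$. The variables $Z_v=\Phi_v(1)-\Phi_v(0)$ and $\Phi_e(a,b)$ are all independent.

* **Uniform.** $Z_v$ is uniform on $[-I_1,I_1]$, $\Phi_e(a,b)$ is uniform on $[-I_2,I_2]$, and $\frac{5I_2}{2I_1}(\Delta-1)^2<1$.
* **Gaussian.** $Z_v\sim N(0,\sigma_p^2)$, $\Phi_e(a,b)\sim N(0,\sigma_e^2)$, and $\beta(\Delta-1)+\sqrt{\beta(\Delta-1)^3}<1$, where $\beta=\sigma_e/\sqrt{\sigma_e^2+\sigma_p^2}$.

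**Theorem 3.** *In each of these models, with its parameters fixed, an optimal solution can be found with probability at least $1-\epsilon$ in time $(n/\epsilon)^{O(1)}$.*

In particular, each model has a fully polynomial approximation scheme with high probability. For the mixture we do not claim the specific running time $O(n\epsilon^{-\Delta})$ stated in [GGW14].

## 4 The cavity recursion

### 4.1 Thresholds

Fix a toll $\delta\ge0$ and put $w_v=W_v-\delta$. Let $J(H)$ be the largest $w$-weight of an independent set of $H$, the empty set being allowed. The best set avoiding $v$ has value $J(H_1)$, and the best set containing $v$ has value $w_v+J(H_{d+1})$. Define the *threshold*
$$S(H,v)=J(H_1)-J(H_{d+1})\ge0 .$$
Then $v$ belongs to every optimal set if $w_v>S(H,v)$, and to none if $w_v<S(H,v)$. Also, $J(H)-J(H\setminus\{v\})=(w_v-S(H,v))^+$. Applying this identity to each pair $(H_l,v_l)$ and summing gives
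$$S(H,v)=\sum_{l=1}^d\big(w_{v_l}-S(H_l,v_l)\big)^+. \tag{2}$$

### 4.2 The algorithm

Truncate (2) at depth $r$:
$$S_0(H,v)=0,\qquad S_r(H,v)=\sum_{l=1}^d\big(w_{v_l}-S_{r-1}(H_l,v_l)\big)^+. \tag{3}$$
For an odd $r$, the algorithm outputs
$$\mathcal I=\{v: w_v>S_r(G,v)\}.$$
The node $v_l$ has lost its neighbor $v$ in $H_l$. So when $\Delta\le3$, the recursion branches at most three ways at the root and at most two ways elsewhere. Each call takes constant time if deleted nodes are marked on entry and unmarked on return. The total time is $O(n2^r)$.

Let $I_\delta$ be an optimal set of $G$ for the weights $w$. Since $S_0\le S$ and the recursion reverses order, $S_r\ge S$ for odd $r$. Hence $\mathcal I\subseteq I_\delta$, and $\mathcal I$ is independent. Define the *window* and the *error probability* by
$$T_r(H,v)=[S(H,v),S_r(H,v)],\qquad p_r(H,v)=\mathbb P\big(w_v\in T_r(H,v)\big).$$
The window lies in $[0,\infty)$ and depends only on the weights in $H\setminus\{v\}$. A node of $I_\delta\setminus\mathcal I$ satisfies $S(G,v)\le w_v\le S_r(G,v)$, so
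$$\mathbb P(v\in I_\delta\setminus\mathcal I)\le p_r(G,v). \tag{4}$$

## 5 Proof of Theorem 1

### 5.1 Correlation decay property

**Lemma 1.** *For every $r\ge1$,*
$$p_r(H,v)\le\frac{e^{-\delta}}2\sum_{l=1}^d p_{r-1}(H_l,v_l).$$

*Proof.* If $d=0$, both sides vanish. Otherwise, let $C_l$ and $C_l'$ be the $l$-th summands of (2) and (3). Passing from one sum to the other one summand at a time shows that
$$T_r(H,v)\subseteq\bigcup_l\big(R_l+[C_l,C_l']\big),\qquad R_l=\sum_{k<l}C_k+\sum_{k>l}C_k'\ge0 .$$
None of these quantities depends on $W_v$. On $[0,\infty)$ the density of $w_v$ is $e^{-\delta}e^{-x}$, so dropping the shifts $R_l$ can only increase the probability:
$$p_r(H,v)\le e^{-\delta}\sum_l\mathbb P\big(W_v\in[C_l,C_l']\big). \tag{5}$$

Since $W_v>0$, the positive parts in $C_l$ and $C_l'$ do not affect comparisons with $W_v$. Thus
$$W_v\in[C_l,C_l']\iff w_{v_l}-W_v\in T_{r-1}(H_l,v_l).$$
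The window on the right lies in $[0,\infty)$ and is independent of the pair $(W_v,W_{v_l})$. At $x\ge0$, the density of $w_{v_l}-W_v$ is
$$\int_0^\infty e^{-y}e^{-\delta-x-y}\,dy=\tfrac12e^{-\delta-x},$$
which is half the density of $w_{v_l}$. So the $l$-th probability in (5) equals $\frac12p_{r-1}(H_l,v_l)$. ∎

Iterating the lemma $r$ times produces at most $3\cdot2^{r-1}$ terms. Since $p_0\le1$,
$$p_r(G,v)\le\tfrac32e^{-\delta r}. \tag{6}$$

### 5.2 The weight of the output

If $n\le8/\epsilon$, exhaustive search finds $I^*$ within the stated time. Otherwise, take $\delta=\epsilon/16$ and let $r$ be the least odd integer with $r\ge(64/\epsilon)\ln(8/\epsilon)$. The running time $O(n2^r)$ is then as claimed.

Put $L=W(I_\delta\setminus\mathcal I)$. We have
$$W(I^*)-\delta n\le w(I^*)\le w(I_\delta)\le W(I_\delta)=W(\mathcal I)+L .$$
By the Cauchy–Schwarz inequality, $\mathbb EW_v^2=2$, (4) and (6),
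$$\mathbb EL\le\sum_v\sqrt{2p_r(G,v)}\le2ne^{-\delta r/2}\le\epsilon^2n/32 .$$
Markov's inequality gives $\mathbb P(L\ge\epsilon n/16)\le\epsilon/2$, and Chebyshev's gives $\mathbb P(W(V)<n/2)\le4/n<\epsilon/2$. Since $G$ is greedily $4$-colorable, $W(I^*)\ge W(V)/4$. Therefore, with probability greater than $1-\epsilon$,
$$W(I^*)-W(\mathcal I)\le\delta n+L<\epsilon n/8\le\epsilon W(I^*).$$
This proves Theorem 1. ∎

## 6 Removing the toll. Proof of Theorem 2

Now let $\delta=0$. In (5) we discarded the shift $R_2$, which can serve as a random toll. It is correlated with the rest of the computation, so we absorb it into the law of the weights. This distorts the law only at nodes that have lost a neighbor, and at those nodes the recursion branches less.

### 6.1 Reweighting lemma

Let $\mu$ be the exponential law and put $D_r(H,v)=\mu(T_r(H,v))$, so that $p_r=\mathbb ED_r$. Write $\mathbb E_u$ for the average over $W_u$ alone. Before the remaining weights are averaged, the two steps in the proof of Lemma 1 read
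$$D_r(H,v)\le\sum_le^{-R_l}\mu([C_l,C_l']),\qquad \mathbb E_{v_l}\,\mu([C_l,C_l'])=\tfrac12D_{r-1}(H_l,v_l). \tag{7}$$

Set $K=6/5$ and $\theta=119/120$. Call a bounded positive measurable function $\Psi$ of all the weights *$H$-tame* if, for each $x\in H$, changing $W_x$ alone multiplies $\Psi$ by at most $K^{3-\deg_Hx}$. Such a function is also tame for every induced subgraph of $H$.

**Lemma 2.** *If $d=\deg_Hv\le2$ and $\Psi$ is $H$-tame, then $\mathbb E[\Psi D_r(H,v)]\le K^d\theta^r\,\mathbb E\Psi$.*

*Proof.* We use induction on $r$. The case $r=0$ holds because $D_0\le1$.

Let $r\ge1$, and suppose $\Psi'$ is tame for $H\setminus\{v_1,\dots,v_{l-1}\}$. With $k=\deg_{H_l}v_l\le2$, the node $v_l$ has degree $k+1$ in that graph, so $\Psi'\le K^{2-k}\,\mathbb E_{v_l}\Psi'$. Since $D_{r-1}(H_l,v_l)$ does not depend on $W_{v_l}$, the identity in (7) and the induction hypothesis give
$$\mathbb E\big[\Psi'\mu([C_l,C_l'])\big]\le\tfrac12K^{2-k}\,\mathbb E\big[\Psi'D_{r-1}(H_l,v_l)\big]\le\tfrac12K^2\theta^{r-1}\,\mathbb E\Psi'. \tag{8}$$
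If $d=0$, then $D_r=0$. If $d=1$, apply (8) with $\Psi'=\Psi$ and use $K/2\le\theta$.

Suppose $d=2$, so that $R_2=C_1$. Let $N$ be the set of neighbors of $v_1$ in $H_1$, and let $j=|N|\le2$. By (2), $S(H_1,v_1)\le W(N)$. Hence $C_1\ge\ln K$ on the event
$$A=\{W_{v_1}\ge W(N)+\ln K\},\qquad\text{where }\ \mathbb P(A)=2^{-j}/K\ge1/(4K).$$
It follows that $\Psi e^{-R_2}\le\Psi'$, where $\Psi'=\Psi\cdot(1-\frac16\mathbf 1_A)$. The new factor takes the values $1$ and $1/K$. Within $H\setminus\{v_1\}$ it depends only on the nodes of $N$, each of which has lost the neighbor $v_1$. So $\Psi'$ is tame for $H\setminus\{v_1\}$.

Changing all the weights that determine $A$ multiplies $\Psi$ by at most $K^{(2-j)+2j}\le K^4$. Conditioning on the other weights and using $K^5<5/2$, we get
$$\mathbb E[\Psi\mathbf 1_A]\ge K^{-4}\,\mathbb P(A)\,\mathbb E\Psi\ge\tfrac1{10}\mathbb E\Psi .$$
Thus $\mathbb E\Psi'\le\frac{59}{60}\mathbb E\Psi$. Apply (8) to $\Psi$ for $l=1$ and to $\Psi'$ for $l=2$. By (7),
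$$\mathbb E[\Psi D_r(H,v)]\le\tfrac12K^2\theta^{r-1}\big(1+\tfrac{59}{60}\big)\mathbb E\Psi=K^2\theta^r\,\mathbb E\Psi. \qquad∎$$

### 6.2 The weight of the output

Lemma 1 at the root, followed by Lemma 2 with $\Psi=1$, gives
$$p_r(G,v)\le\tfrac32K^2\theta^{r-1}\le3\theta^r .$$
By (4), $\mathbb P(\mathcal I\ne I^*)\le3n\theta^r$. So an odd depth $r=O(\log(n/\epsilon))$ finds $I^*$ with probability at least $1-\epsilon$.

For the first assertion, recall that $(W_v/W(V))_{v\in V}$ is uniform on the simplex, so each coordinate has second moment $2/(n(n+1))$. By the Cauchy–Schwarz inequality,
$$\mathbb E\Big[1-\frac{W(\mathcal I)}{W(I^*)}\Big]\le4\sum_v\mathbb E\Big[\frac{W_v}{W(V)}\mathbf 1_{\{v\in I^*\setminus\mathcal I\}}\Big]\le4\sqrt{6\theta^r}.$$
This is less than $\epsilon^2$ for some odd $r=O(\log(1/\epsilon))$, and Markov's inequality gives (1). ∎

## 7 Other distributions. Proof of Theorem 3

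We assume $\Delta\ge2$, since otherwise every component has at most two nodes.

### 7.1 Mixtures of exponentials

Take $\delta=0$. Generate $W_v$ as an exponential variable whose rate $\alpha_v$ is uniform on $\{\rho,\dots,\rho^\Delta\}$, and condition on all the rates. On $[0,\infty)$, the density of $W_u-W_v$ is $\alpha_v/(\alpha_v+\alpha_u)$ times that of $W_u$. The proof of Lemma 1 therefore applies with this factor in place of $1/2$.

Iterating, the conditional error probability at $v$ is at most the sum, over self-avoiding paths $v=u_0,\dots,u_r$, of
$$\prod_{i<r}\frac{\alpha_{u_i}}{\alpha_{u_i}+\alpha_{u_{i+1}}}=\sqrt{\frac{\alpha_{u_0}}{\alpha_{u_r}}}\ \prod_{i<r}\frac{\sqrt{\alpha_{u_i}\alpha_{u_{i+1}}}}{\alpha_{u_i}+\alpha_{u_{i+1}}}.$$
Bound the prefactor by $\rho^{\Delta/2}$, and average the rates starting from the far end of the path. A factor in the last product equals $1/2$ if its two rates agree, and is at most $5^{-k}$ if their ratio is $\rho^{\pm k}$. Its average is thus at most $\Delta^{-1}(\frac12+2\sum_{k\ge1}5^{-k})=\Delta^{-1}$.

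There are at most $\Delta(\Delta-1)^{r-1}$ paths, so
$$\mathbb P(\mathcal I\ne I^*)\le n\rho^{\Delta/2}(1-1/\Delta)^{r-1}.$$
The running time is $O(n\Delta^r)$, and an odd $r=O(\log(n/\epsilon))$ suffices.

### 7.2 Uniform and Gaussian distributions

These models need no cavity recursion. We use the percolation argument that is standard for the random field Ising model at strong disorder; see [AP18, Appendix A], and [HLP+21] for algorithms in that regime.

Let $g$ be the maximum of the density of $Z_v$, and put
$$Y_e=\Phi_e(1,1)-\Phi_e(1,0)-\Phi_e(0,1)+\Phi_e(0,0),\qquad \sigma^2=\mathbb EY_e^2 .$$
Whatever the other decisions are, the gain from switching $x_v$ from $0$ to $1$ lies in $Z_v+Q_v$, where $Q_v$ is an interval of length $\sum_{e\ni v}|Y_e|$ determined by the edge rewards. Call $v$ *free* if $0\in Z_v+Q_v$. At any other node, the sign of this interval dictates the optimal decision.

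Given the edge rewards, nodes are free independently. So $k$ given nodes are all free with probability at most
$$\mathbb E\prod_v\Big(g\sum_{e\ni v}|Y_e|\Big)\le(g\Delta\sigma)^k,$$
because the product expands into at most $\Delta^k$ monomials, in which each $|Y_e|$ has exponent at most two. For $k\ge2$, a path of $k$ free nodes therefore exists with probability at most
$$n\Delta(\Delta-1)^{k-2}(g\Delta\sigma)^k\le2n\lambda^k,\qquad \lambda=2g\sigma(\Delta-1)^2 .$$

In the uniform model, $g\sigma=I_2/(\sqrt3I_1)$, so $\lambda<4/(5\sqrt3)<1$. In the Gaussian model, the hypothesis gives
$$2\beta(\Delta-1)^2\le\beta(\Delta-1)+\beta(\Delta-1)^3<1.$$
In particular $\beta<1/2$, so $g\sigma=\sqrt{2/\pi}\,\beta/\sqrt{1-\beta^2}\le\beta$, and again $\lambda<1$.

Choose $k=O(\log(n/\epsilon))$ with $2n\lambda^k\le\epsilon$. Fix the dictated decisions and build a depth-first search forest of the free nodes. Stop if some branch has $k$ nodes, which happens with probability at most $\epsilon$. Every edge between free nodes joins a node to one of its ancestors. Working from the leaves, we can therefore tabulate the optimum of each subtree as a function of the fewer than $k$ decisions above it. This finds an optimal solution in time $O(nk2^k)$ and proves Theorem 3. ∎

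## 8 Conclusion

The approximation scheme for exponential weights on graphs of degree three rests on one balance: the recursion branches at most two ways, and each branch halves the error probability. A small toll turns this balance into exponential decay. With one more lemma, the neighboring branch supplies the toll at no cost. We have not optimized the rate $119/120$, so the polynomials in Theorem 2 have large degree. It would be interesting to find the true rate, and to see whether a sharper reweighting covers graphs of degree four.
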